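\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\Lip{\mathscr{L}}
\newcommand\Pc{\check{P}}
\newcommand\Ptop{\widehat{1}}
\newcommand\cov{\lessdot}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\Ldes}{Ldes}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\std}{std}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Lipschitz polytopes and division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{posets, Lipschitz polytopes, $h^*$-polynomials, permutation statistics}
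\subjclass[2020]{06A07, 05A05, 52B20}

\begin{document}

\begin{abstract}
Sanyal and Stump expressed the $h^*$-polynomial of the Lipschitz polytope of a
poset through a statistic on descent-compatible permutations. We give a short
arithmetic proof of their theorem: divide with remainder and sort the
remainders. The same argument proves their conjecture on inverse descents and
leads to a combinatorial proof of symmetry and unimodality for ranked posets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $(P,\preceq)$ is a poset on $\{1,\dots,n\}$, $n \ge 1$, that is
\Defn{naturally labeled}, meaning that $a \prec b$ implies $a<b$. Adding $0$ as
a least element gives a poset $\Pc$, whose cover relations we write as
$a \cov b$. Functions on $P$ are extended to $\Pc$ by $f(0)=0$. The
\Defn{Lipschitz polytope} of Sanyal and Stump~\cite{SS} is
\[
  \Lip(P) \ := \ \big\{ f \in \R^P \ : \ 0 \le f(b)-f(a) \le 1
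  \text{ for all } a \cov b \text{ in } \Pc \big\}\,,
\]
and its \Defn{$\boldsymbol{h^*}$-polynomial} is determined by
\[
  \sum_{k \ge 0} \big|k\Lip(P) \cap \Z^P\big| \, z^k
  \ = \ \frac{h^*(\Lip(P),z)}{(1-z)^{n+1}}\,.
\]

The main result of that paper, \cite[Thm.~3.7]{SS}, identifies
$h^*(\Lip(P),z)$ with the distribution of a statistic $\Ldes_P$ on the
descent-compatible permutations of $P$. Its proof starts from the alcove
triangulation of Lam--Postnikov~\cite{LP} and finds the alcoves inside
$\Lip(P)$. It then invokes the half-open decomposition theorem of
K\"oppe--Verdoolaege~\cite{KV} and works out which facets of each alcove are
visible from a generic point. The later method of Bullock--Jiang~\cite{BJ} for
general alcoved polytopes uses a shelling of the same triangulation.

After recalling the statistic in Section~\ref{sec:basics}, we prove the theorem
in Section~\ref{sec:main} by a single rule: \emph{given a lattice point $f$ of
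$k\Lip(P)$, sort the elements $a \in P$ by the remainder of $nf(a)$ modulo
$nk+1$.} The resulting permutation is descent-compatible, the quotients count
its descents along chains, and the lattice points with a given permutation
correspond to weakly increasing sequences with prescribed strict steps. The
argument needs no triangulation, generic point or decomposition theorem, and it
quotes no outside result. The classes we obtain are, in hindsight, the lattice
points of the dilated half-open alcoves of~\cite{SS}. Here they are the fibers
of a map, so there is no need to show that they form a partition.

Sorting values and breaking ties by labels is the basic device of Stanley's
theory of $P$-partitions~\cite{StaP}, and the link between fractional parts and
descents is from his dissection of the cube~\cite{StaCube}. Closest to our
argument is work of Ayyer, Josuat-Verg\`es and Ramassamy~\cite[Sec.~5]{AJR} on
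consecutive coordinate polytopes. In effect, they sort partial sums of lattice
points in the $k$-th dilate modulo $k+1$ and arrive at inverse descents. The
new ingredient here is the multiplier $n$, which produces $\Ldes_P$ instead.

The remaining sections are applications and play no role in that proof. In
Section~\ref{sec:ides} we drop the multiplier and obtain
\cite[Conj.~3.12]{SS}, of which we know no earlier proof. For ranked posets,
Section~\ref{sec:ranked} gives the combinatorial proof of symmetry and
unimodality requested in \cite[Open problem~4.4]{SS}. Section~\ref{sec:hyp}
recovers the formula for half-open $P$-hypersimplices.

\section{Basic combinatorial notions}\label{sec:basics}

We view $\tau \in \Sym_n$ as a permutation of $\{0,\dots,n\}$ fixing $0$. The
\Defn{list} of $\tau$ is the word $a_0a_1\cdots a_n$ with $a_i := \tau^{-1}(i)$,
so $a_0=0$. We write $\chi(A)=1$ if the statement $A$ holds and $\chi(A)=0$
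otherwise.

Following~\cite{SS}, $\tau$ is \Defn{descent-compatible} if, for each
$a \in \Pc$, the word $\tau(c_0)\cdots\tau(c_m)$ has the same number
$\des_{P,\tau}(a)$ of descents for all saturated chains
$0 = c_0 \cov \cdots \cov c_m = a$. The set of these permutations is $\DC(P)$.
Equivalently, there is a function $q : \Pc \to \Z$ with $q(0)=0$ and
\begin{equation}\label{eq:DC}
  q(b)-q(a) \ = \ \chi\big(\tau(a)>\tau(b)\big)
\end{equation}
for all $a \cov b$. Indeed, $\des_{P,\tau}$ is such a function. Conversely,
summing~\eqref{eq:DC} along a saturated chain from $0$ to $a$ shows that the
chain has $q(a)$ descents, and so $q = \des_{P,\tau}$. A chain has at most $n$
steps and the step leaving $0$ is no descent, whence
$0 \le \des_{P,\tau}(a) < n$.

For $\tau \in \DC(P)$ and $q = \des_{P,\tau}$, the statistic $\Ldes_P(\tau)$
counts the indices $0 \le i < n$ with
\begin{equation}\label{eq:Ldes}
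  q(a_i) < q(a_{i+1}) \qquad \text{or} \qquad
  \big(\, q(a_i) = q(a_{i+1}) \ \text{ and } \ a_i > a_{i+1} \,\big)\,.
\end{equation}

Given $r : \{0,\dots,n\} \to \Z$, sort the elements $a$ lexicographically by the
pairs $(r(a),a)$. The \Defn{standardization} $\std(r)$ sends each element to its
position in this order, counted from $0$. It lies in $\Sym_n$ exactly when
$r(a) \ge r(0)$ for all $a$.

Finally, for $S \subseteq \{0,\dots,n-1\}$, let $N_S(k)$ be the number of
integer sequences $0 = x_0 \le x_1 \le \cdots \le x_n \le k$ with
$x_i < x_{i+1}$ for all $i \in S$. The $n+1$ gaps
$x_1-x_0,\dots,x_n-x_{n-1},k-x_n$ are nonnegative integers with sum $k$, of
which $|S|$ specified ones must be positive. Hence
\begin{equation}\label{eq:gaps}
  \sum_{k \ge 0} N_S(k)\, z^k \ = \ \frac{z^{|S|}}{(1-z)^{n+1}}\,.
\end{equation}

\section{Remainders and lattice points}\label{sec:main}

\begin{thm}[{Sanyal--Stump \cite[Thm.~3.7]{SS}}]\label{thm:main}
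For every naturally labeled poset $P$,
\[
  h^*(\Lip(P),z) \ = \ \sum_{\tau \in \DC(P)} z^{\Ldes_P(\tau)}\,.
\]
\end{thm}

The proof rests on the rule for borrowing in a subtraction. It takes the place
of the computation with barycenters in \cite[Thm.~3.1]{SS} and applies to the
lattice points themselves.

\begin{lem}\label{lem:borrow}
Let $k \ge 0$ and $t \ge 1$ be integers. For $f : \{0,\dots,n\} \to \Z$ with
$f(0)=0$, divide with remainder,
\[
  t f(a) \ = \ (tk+1)\, q(a) + r(a)\,, \qquad 0 \le r(a) \le tk\,,
\]
and put $\tau_f := \std(r) \in \Sym_n$. Then, for all $a<b$,
\[
  0 \le f(b)-f(a) \le k \quad \Longleftrightarrow \quad
  q(b)-q(a) = \chi\big(\tau_f(a) > \tau_f(b)\big)\,.
\]
\end{lem}

\begin{proof}
The left side says that $tf(b)-tf(a)$ has quotient $0$ on division by $tk+1$.
This quotient is $q(b)-q(a)-\chi(r(a)>r(b))$. As $a<b$, we have $r(a)>r(b)$ if
and only if $\tau_f(a)>\tau_f(b)$.
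\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k \ge 0$ and take $t=n$. By Lemma~\ref{lem:borrow} and~\eqref{eq:DC}, a
point $f \in \Z^P$ lies in $k\Lip(P)$ if and only if $\tau_f \in \DC(P)$ and the
quotients are given by $\des_{P,\tau_f}$.

Now fix $\tau \in \DC(P)$, with list $a_0\cdots a_n$, and let
$q = \des_{P,\tau}$. The lattice points of $k\Lip(P)$ with $\tau_f = \tau$ are
thus the $f \in \Z^P$ for which $r := nf-(nk+1)q$ satisfies
\[
  \std(r) = \tau \qquad\text{and}\qquad r \le nk\,.
\]
(The bound $r \ge 0$ follows, since $\tau(0)=0$ and $r(0)=0$.) Substitute
$g := f-kq$, so that
\[
  r \ = \ ng - q\,.
\]
Because $0 \le q < n$, the bound $r \le nk$ means $g \le k$, and sorting by
$(r(a),a)$ is the same as sorting lexicographically by $(g(a),-q(a),a)$. The two
conditions therefore read
\[
  0 \ = \ g(a_0) \ \le \ g(a_1) \ \le \ \cdots \ \le \ g(a_n) \ \le \ k\,,
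\]
where $g(a_i) = g(a_{i+1})$ is forbidden exactly when~\eqref{eq:Ldes} holds.
By~\eqref{eq:gaps}, the number of solutions is the coefficient of $z^k$ in
$z^{\Ldes_P(\tau)}/(1-z)^{n+1}$. Summing over $\tau$ gives the theorem.
\end{proof}

\begin{example}
Let $n=3$ with $1 \cov 3$ and $2 \cov 3$. Then $\DC(P) = \{123,213,231,321\}$,
and $\Ldes_P$ takes the values $0,1,1,2$. For $k=1$ we reduce $3f$ modulo $4$:
\[
\begin{array}{c|cccc|c|c}
  f      & 000 & 001 & 011 & 111 & 101 & 112 \\ \hline
  q      & 000 & 000 & 000 & 000 & 000 & 001 \\
  r      & 000 & 003 & 033 & 333 & 303 & 332 \\
  \tau_f & 123 & 123 & 123 & 123 & 213 & 231
\end{array}
\]
The four fibers have sizes $4,1,1,0$. These are the coefficients of $z$ in
$z^d/(1-z)^4$ for $d = 0,1,1,2$.
\end{example}

\section{Inverse descents}\label{sec:ides}

An \Defn{inverse descent} of $\tau$ is an index $i$ with $a_i > a_{i+1}$ in the
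list of $\tau$, and $\ides(\tau)$ is their number. This statistic differs from
$\Ldes_P$. For the $3$-chain and $\tau = 213$, for instance, $\ides(\tau)=1$ and
$\Ldes_P(\tau)=2$. The two have the same distribution because they come from
the choices $t=1$ and $t=n$ in Lemma~\ref{lem:borrow}.

With Section~\ref{sec:ranked} in mind, we work with any connected graph $G$ on
$\{0,\dots,n\}$. Let $E_G(k)$ count the $f : \{0,\dots,n\} \to \Z$ with $f(0)=0$
and $0 \le f(b)-f(a) \le k$ for all edges $\{a<b\}$. Let $\DC(G)$ consist of the
$\tau \in \Sym_n$ for which some integer function $q$ with $q(0)=0$
satisfies~\eqref{eq:DC} on all edges $\{a<b\}$. By connectivity, $\tau$
determines $q$.

\begin{thm}\label{thm:ides}
For every connected graph $G$ on $\{0,\dots,n\}$,
\[
  (1-z)^{n+1}\sum_{k \ge 0} E_G(k)\,z^k \ = \
  \sum_{\tau \in \DC(G)} z^{\ides(\tau)}\,.
\]
\end{thm}

\begin{proof}
Take $t=1$ in Lemma~\ref{lem:borrow}. Every $f$ counted by $E_G(k)$ has
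$\tau_f \in \DC(G)$. For $\tau \in \DC(G)$ with its function $q$, those with
$\tau_f=\tau$ are precisely the $f = (k+1)q+r$ where $r$ is integer-valued,
\[
  0 \ = \ r(a_0) \ \le \ r(a_1) \ \le \ \cdots \ \le \ r(a_n) \ \le \ k\,,
\]
and $r(a_i)<r(a_{i+1})$ whenever $a_i>a_{i+1}$. Now apply~\eqref{eq:gaps}.
\end{proof}

Taking for $G$ the Hasse diagram of $\Pc$ and comparing with
Theorem~\ref{thm:main} proves \cite[Conj.~3.12]{SS}.

\begin{cor}
For every naturally labeled poset $P$,
\[
  \sum_{\tau \in \DC(P)} z^{\Ldes_P(\tau)} \ = \
  \sum_{\tau \in \DC(P)} z^{\ides(\tau)}\,.
\]
\end{cor}

\section{Ranked posets}\label{sec:ranked}

Suppose that $\Pc$ is \Defn{ranked}, so that there is $\rho : \Pc \to \Z$ with
$\rho(0)=0$ and $\rho(b)=\rho(a)+1$ for $a \cov b$. In \cite[Thm.~4.3]{SS}, the
coefficients of $h^*(\Lip(P),z)$ are shown to be symmetric and unimodal by means
of the Gorenstein property and a theorem of Bruns--R\"omer~\cite{BR}. We use
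instead a cyclic version of Br\"and\'en's decomposition for sign-graded
posets~\cite{Bra}. The rotation step below is the source-to-sink move familiar
from toric posets~\cite{DMR}.

We quote one classical fact, due to Foata--Sch\"utzenberger~\cite{FS}: for
$j \ge 1$, the \Defn{Eulerian polynomial}
$A_j(z) := \sum_{\sigma \in \Sym_j} z^{\des(\sigma)}$ is a nonnegative integer
combination of the polynomials $z^i(1+z)^{j-1-2i}$ with $0 \le 2i \le j-1$. This
property is called \Defn{$\boldsymbol\gamma$-positivity}. A recent preprint of
Liu--Tang~\cite{LT} treats it for Gorenstein polytopes with flag unimodular
triangulations, a class that includes the polytopes below. Our point is the
elementary proof.

\begin{thm}\label{thm:ranked}
If $\Pc$ is ranked, then $h^*(\Lip(P),z)$ is a nonnegative integer combination
of the polynomials $z^i(1+z)^{n-1-2i}$ with $0 \le 2i \le n-1$. In particular,
its coefficients $h^*_0,\dots,h^*_{n-1}$ are symmetric and unimodal.
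\end{thm}

\begin{proof}
Call an element even or odd according to its rank. Let $G$ be the Hasse diagram
of $\Pc$, renumbered so that $0$ keeps its label and all even elements are
smaller than all odd ones. Put $f' := f - k\lfloor \rho/2 \rfloor$. For
$a \cov b$, we have $f'(b)-f'(a) = f(b)-f(a)$ if $a$ is even, and
$f'(a)-f'(b) = k-(f(b)-f(a))$ if $a$ is odd. Hence
$|k\Lip(P) \cap \Z^P| = E_G(k)$, and Theorem~\ref{thm:ides} gives
\[
  h^*(\Lip(P),z) \ = \ \sum_{\tau \in \DC(G)} z^{\ides(\tau)}\,.
\]

Call a linear ordering of the vertices \emph{compatible} if some integer
function $q$ satisfies $q(b)-q(a) = \chi(b \text{ precedes } a)$ on all edges
$\{a<b\}$. The compatible orderings that start with $0$ are the lists of the
$\tau \in \DC(G)$. Moving the first letter $x$ to the end preserves
compatibility, as one sees by lowering $q(x)$ by $1$. So compatibility depends
only on the cyclic order, and $\DC(G)$ is in bijection with the compatible
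cyclic orders. Since $a_n > a_0$, the cyclic order of $\tau$ has
$\ides(\tau)+1$ descents around the circle.

Cut a compatible cyclic order into maximal runs $B_1,\dots,B_{2m}$ of elements
of equal parity. Both parities occur, so $m \ge 1$. Exactly $m$ descents occur
between runs, one after each odd run. No edge of $G$ lies within a run. Reading
the circle from the start of a run, we see that permuting the letters inside
the runs preserves compatibility. These rearrangements partition $\DC(G)$ into
classes, and the class at hand contributes
\[
  z^{m-1} A_{|B_1|}(z) \cdots A_{|B_{2m}|}(z)\,.
\]
As $|B_1|+\cdots+|B_{2m}| = n+1$, this is a nonnegative integer combination of
polynomials $z^{m-1+s}(1+z)^{n+1-2m-2s}$. These have the stated form, with
$i = m-1+s$, and each is symmetric and unimodal with center $\frac{n-1}{2}$.
\end{proof}

\section{\texorpdfstring{$P$}{P}-Hypersimplices}\label{sec:hyp}

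Let $P$ have a greatest element $\Ptop$. For an integer $j \ge 1$, the
\Defn{half-open hypersimplex} $\Delta'(P,j+1)$ is the part of $\Lip(P)$ where
$j < f(\Ptop) \le j+1$. Its $h^*$-polynomial is formed as before, by counting
the lattice points of $k\Lip(P)$ with $jk < f(\Ptop) \le (j+1)k$. The proof of
Theorem~\ref{thm:main} also yields the extension in \cite[Sec.~5]{SS} of a
formula of Li~\cite{Li}.

\begin{cor}
For $j \ge 1$,
\[
  h^*(\Delta'(P,j+1),z) \ = \
  \sum_{\substack{\tau \in \DC(P) \\ \des_{P,\tau}(\Ptop)=j}}
  z^{\Ldes_P(\tau)}\,.
\]
\end{cor}

\begin{proof}
In the proof of Theorem~\ref{thm:main} we have $f = kq+g$ with $0 \le g \le k$,
and $ng-q \ge 0$ forces $g(a)>0$ whenever $q(a)>0$. Hence
$jk < f(\Ptop) \le (j+1)k$ if and only if $q(\Ptop)=j$. It remains to sum over
the $\tau$ with this property.
\end{proof}

\end{document}
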